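\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\bF}{{\breve F}}
\newcommand{\bW}{{\breve W}}
\newcommand{\bD}{{\breve\Delta}}
\newcommand{\bS}{{\breve S}}
\newcommand{\CT}{\mathcal T}
\newcommand{\fkO}{\mathfrak O}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\af}{\mathrm{af}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sc}{\mathrm{sc}}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
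\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Tits groups of affine Weyl groups]{Tits groups of affine Weyl groups:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short treatment of Ganapathy's theorem on Tits groups of affine Weyl groups of reductive groups over local fields. One commutator identity and one trace computation replace the inspection of affine Dynkin diagrams. Two of the three assertions of that theorem turn out to be false as stated, and we prove corrected forms. A Tits group exists if the field extension attached to each simple factor is generated by a root of a uniformizer, in particular for every tamely ramified group. For simply connected groups over the completed maximal unramified extension, this condition is also necessary.
\end{abstract}

\maketitle

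\section{Introduction}

Throughout, $G$ is a connected reductive group over a non-archimedean local field $F$ of residue characteristic $p$, and $\bF$ is the completed maximal unramified extension of $F$. We write $W_\af$ and $\bW_\af$ for the affine Weyl groups of $G(F)$ and $G(\bF)$.

For split groups, Tits \cite{Ti66} lifted the simple reflections of the finite Weyl group to elements that satisfy the Coxeter (that is, braid) relations and generate an extension of the Weyl group by an elementary abelian $2$-group. Ganapathy and He \cite{GH23} defined the analogous \emph{Tits groups} for Iwahori--Weyl groups and affine Weyl groups. Their aim was to extend Howe's presentation of the Hecke algebras of Iwahori congruence subgroups, a tool for comparing representations over close local fields (see \cite{Gan26} for recent work on this comparison). They constructed Tits groups when $G$ splits over $\bF$, found a wildly ramified unitary group that has none, and expected existence for all tamely ramified groups.

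Ramified groups were taken up by Ganapathy. The main result of her paper, \cite[Theorem 1.2]{Gan24}, makes three assertions.
\begin{itemize}
\item[(a)] $\bW_\af$ has a Tits group whenever $G_\bF$ has no simple factor of unitary type.
\item[(b)] For ramified $\U_{2r+1}$, the affine simple reflections have representatives satisfying the Coxeter relations, but their squares need not have order $2$.
\item[(c)] For ramified $\U_{2r}$ with $r\geq3$, such representatives never exist.
\end{itemize}
This theorem cannot be proved as stated, because (a) and (c) have counterexamples. We reprove (b), and we prove (a) and (c) with the hypotheses that they need.

To state the result, write the simply connected cover of the derived group of $G_\bF$ as a product of groups $\Res_{K/\bF}H$, with $K/\bF$ finite separable and $H$ absolutely almost simple over $K$. We call the groups $H$ the \emph{factors} of $G$. Each factor is quasi-split and determines a totally ramified separable extension $L/K$ of degree $e\leq 3$. Namely, $L$ is the splitting field of $H$, except in type ${}^6D_4$, where it is a cubic subextension of that field. We call $H$, or $L/K$, \emph{pure} if
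\[
L\text{ has a uniformizer }\varpi\text{ with }\varpi^e\in K .
\]
Split and tamely ramified factors are pure, so every factor is pure if $p\geq5$. Among wild extensions, $\breve\BQ_2(\sqrt2)/\breve\BQ_2$ is pure. The extension $\breve\BQ_2(\sqrt{-1})/\breve\BQ_2$ is not, since its line of trace zero elements is spanned by a unit.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If all factors of $G$ are pure, then $\bW_\af$ has a Tits group. Conversely, if $\bW_\af$ has a Tits group, then every factor not of type ${}^2D_n$ $(n\geq3)$ is pure, and if $G$ is simply connected, then every factor is pure.
\item Let $G_\bF=\U_{2r+1}$, $r\geq1$, be attached to a quadratic extension $L/\bF$. The affine simple reflections have representatives that satisfy the Coxeter relations. If $L/\bF$ is not pure, one of these reflections has no representative $m$ with $m^4=1$.
\item Let $G_\bF=\U_{2r}$, $r\geq3$, be attached to a quadratic extension $L/\bF$. The affine simple reflections have representatives that satisfy the Coxeter relations if and only if $L/\bF$ is pure.
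\end{enumerate}
\end{theorem}

Here ${}^2D_3={}^2A_3$. By (3), assertion (c) fails for every odd $p$; explicit matrices are given in Remark \ref{rem:even}. By (1), assertion (a) fails for the quasi-split group $\mathrm{Spin}_{10}$ over $\BQ_2$ with splitting field $\BQ_2(\sqrt{-1})$, and also for some groups of type ${}^2E_6$ and some triality groups. Part (1) shows that purity is the weakest condition on the factors that guarantees a Tits group. If non-pure factors occur and all have type ${}^2D_n$, existence is not determined by the factors: it fails for the simply connected group and holds for the adjoint group (Remark \ref{rem:adjoint}). We do not classify the other groups with such factors.

We now describe the proof. In \cite{Gan24}, the Coxeter relations are deduced from \cite[Proposition 6.1.8]{BT1}, which concerns two roots that form a base of a rank two subsystem. That hypothesis is examined for each affine Dynkin diagram, and type $B_n$ requires a further result from \cite{Gan15}. We write each representative as $n_i=x_iy_ix_i=y_ix_iy_i$, with $x_i$ and $y_i$ in opposite root groups, and show directly that the Coxeter relations follow from the condition
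\begin{equation}\label{eq:star}
x_iy_j=y_jx_i\qquad\text{for all } i\neq j
\end{equation}
(Lemma \ref{lem:braid}). This condition is automatic for split factors. For non-split factors with reduced root system it amounts to $\Tr(\varpi)=\Tr(\varpi^{-1})=0$, which is purity (Lemma \ref{lem:trace}). These two lemmas are the whole existence proof for the types considered in (a). The assertions on unitary groups are then read off from monomial matrices.

The shape of the representatives comes from the affine pinnings of \cite{GH23,Gan24}. The proof of Lemma \ref{lem:braid} adapts a classical device of Tits, that of conjugating the factors of a commutator; compare \cite[6.1.8]{BT1} and \cite[Chapter 6]{TW}. Condition \eqref{eq:star} imitates the relation $[e_i,f_j]=0$ in a Kac--Moody algebra. Indeed, for tame groups in equal characteristic, existence is what one expects from the comparison of twisted loop groups with Kac--Moody groups \cite{PR08,Lou,MPS}. We do not use that comparison.

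Finally, Lang's theorem descends the construction to $F$. This gives the corrected form of \cite[Proposition 1.3]{Gan24}. Let $\sigma$ be the Frobenius of $\bF/F$.

\begin{proposition}\label{prop:descent}
If all factors of $G$ are pure, then $\bW_\af$ has a Tits group $\breve\CT_\af$ generated by a $\sigma$-stable set of representatives of the affine simple reflections, and $\breve\CT_\af^\sigma$ is a Tits group of $W_\af$.
\end{proposition}

\section{Preliminaries}

\subsection{Notation}\label{sec:notation}
Fix a maximal $F$-split torus $A$ of $G$, and an $F$-torus $S\supset A$ that is maximal split over $\bF$. Since $G_\bF$ is quasi-split, $T=Z_G(S)$ is a torus. Let $\Phi$ be the root system of $(G_\bF,S)$, with a Weyl-invariant inner product, and let $U_b$ be the root group of $b\in\Phi$. For reduced $\Phi$ we use two standard facts \cite[21.9]{Bor}.
\begin{itemize}
\item If $b,b'$ are linearly independent, then $[U_b,U_{b'}]$ lies in the group generated by the $U_{kb+lb'}$, with $k,l$ positive integers.
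\item If $\Psi$ is a closed subset of a positive system, then multiplication, in any order, maps $\prod_{c\in\Psi}U_c$ bijectively onto a subgroup.
\end{itemize}

\subsection{The affine Weyl group over $\bF$}
For a torus $R$, let $R(\bF)_1$ be the kernel of the Kottwitz homomorphism. If $R$ is induced, it is the maximal bounded subgroup of $R(\bF)$. The Iwahori--Weyl group is $\bW=N_G(S)(\bF)/T(\bF)_1$, and a \emph{representative} of an element of $\bW$ is a preimage in $N_G(S)(\bF)$. If $G$ is simply connected or adjoint, then $T$ is induced, so $\bW$ acts faithfully on the apartment of $S$.

The subgroup $\bW_\af\subset\bW$ is the isomorphic image of the Iwahori--Weyl group of the simply connected cover $G_\Sc$ of the derived group \cite{HR08}. Fix a $\sigma$-stable alcove, with set of simple affine roots $\bD$. The reflections $s_a$, $a\in\bD$, are Coxeter generators of $\bW_\af$. Write $b_a\in\Phi$ for the gradient of $a$. Every root is Weyl-conjugate to some $b_a$.

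\subsection{The affine Weyl group over $F$}\label{sec:WF}
We have $W_\af=\bW_\af^\sigma$. Its simple reflections are the longest elements $w_X$ of the finite groups $\langle s_a\mid a\in X\rangle$, where $X$ runs over the $\sigma$-orbits in $\bD$ for which this group is finite. The simple affine root attached to $w_X$ is the restriction of any $a\in X$ to the apartment of $A$. Lengths add in $W_\af$ if and only if they add in $\bW_\af$. See \cite{Ri} and \cite[\S2.3]{GH23}.

\section{Definition of a Tits group}

The following definition is that of \cite[\S3]{Gan24}, after \cite{GH23}. Let $\bS_2\subset T(\bF)_1$ be the group generated by the elements $b^\vee(-1)$, $b\in\Phi$.

\begin{definition}
A \emph{Tits group} of $\bW_\af$ is a subgroup $\breve\CT_\af\subset N_G(S)(\bF)$ that maps onto $\bW_\af$ with kernel $\bS_2$ and admits a set-theoretic section $m\colon\bW_\af\to\breve\CT_\af$ such that
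\begin{enumerate}
\item $m(s_a)^2=b_a^\vee(-1)$ for every simple affine root $a$;
\item $m(w)=m(s_{a_1})\cdots m(s_{a_k})$ for every reduced expression $w=s_{a_1}\cdots s_{a_k}$.
\end{enumerate}
A Tits group of $W_\af$ is defined in the same way inside $N_G(A)(F)$, with kernel $\bS_2^\sigma$.
\end{definition}

Representatives $n_a$ of the $s_a$ satisfy the \emph{Coxeter relations} if $n_an_{a'}n_a\cdots=n_{a'}n_an_{a'}\cdots$, with $k$ factors on each side, whenever $s_as_{a'}$ has finite order $k$. If also $n_a^2=b_a^\vee(-1)$ for all $a\in\bD$, we call $(n_a)$ a \emph{Tits family}.

\begin{lemma}\label{lem:family}
A Tits family generates a Tits group of $\bW_\af$ with $m(s_a)=n_a$. Every Tits group of $\bW_\af$ contains a Tits family.
\end{lemma}

\begin{proof}
The second claim is clear. The group $\CT$ generated by a Tits family contains all Weyl conjugates of the $b_a^\vee(-1)$, so it contains $\bS_2$ as a normal subgroup. In $\CT/\bS_2$ the $n_a$ satisfy the defining relations of $\bW_\af$. Hence $\CT/\bS_2\to\bW_\af$ is an isomorphism. Any two reduced expressions of an element are connected by Coxeter relations, so (2) defines a section.
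\end{proof}

The homomorphisms $G_\Sc\to G\to G_\ad$ carry Tits families to Tits families, and the notion is compatible with products and restriction of scalars. So $G$ has a Tits family if all its factors do. If $G$ has one, then so does $H_\ad$ for every factor $H$, and so does $H$ itself if $G$ is simply connected.

\section{Tits groups over $\bF$}

In this section $H$ is a factor over $K$, with extension $L/K$ of degree $e$. The notation $S,T,\Phi,\bD$ now refers to $H$. We normalize the valuation by $\val(K^\times)=\BZ$, and write $\Tr$ and $\Nm$ for the trace and norm of $L/K$. The system $\Phi$ is reduced unless $H=\SU_{2r+1}$. We assume that it is reduced in \S\S\ref{sec:reps}--\ref{sec:exist}.

\subsection{Representatives of the affine simple reflections}\label{sec:reps}
We recall the structure of $H$ from \cite[\S\S4.1--4.2]{BT2}. If $e>1$, the absolute root system is simply laced, and $\Phi$ has two root lengths, whose squares have ratio $e$. Put $L_b=L$ if $e>1$ and $b$ is short, and $L_b=K$ otherwise. The absolute roots restricting to $b$ are the conjugates $\iota\tilde b$ of a root $\tilde b$ with field of definition $L_b$, where $\iota$ runs over the $K$-embeddings of $L_b$ in a separable closure. They are mutually orthogonal. We take $\widetilde{-b}=-\tilde b$.

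Choose a Galois-equivariant Chevalley system $(x_\alpha)$. As in \cite{BT2}, $x_\alpha(u)$ and $x_{-\alpha}(u)$ are the images of $\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-u&1\end{smallmatrix}\right)$ under a homomorphism from $\SL_2$. Define $x_b\colon L_b\xrightarrow{\sim}U_b(K)$ and $h_b\colon L_b^\times\to T(K)$ by
\[
x_b(u)=\prod_\iota x_{\iota\tilde b}(\iota u),\qquad h_b(u)=\prod_\iota(\iota\tilde b)^\vee(\iota u).
\]
On $K^\times$ we have $h_b=b^\vee$. Multiplying matrices in $\SL_2(L_b)$ gives
\begin{equation}\label{eq:nb}
\begin{gathered}
n_b(u):=x_b(u)x_{-b}(u^{-1})x_b(u)=x_{-b}(u^{-1})x_b(u)x_{-b}(u^{-1}),\\
n_b(u)=h_b(u)n_b(1),\qquad n_b(u)^2=b^\vee(-1).
\end{gathered}
\end{equation}

The Chevalley system determines an origin of the apartment. The affine roots are the functions $b+\val(u)$ with $u\in L_b^\times$, and $n_b(u)$ represents the reflection in $b+\val(u)$. After conjugating the system, we may assume that
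\[
\bD=\{\tfrac1e-\theta,\ b_1,\dots,b_r\}.
\]
Here $b_1,\dots,b_r$ is a base of $\Phi$, and $\theta$ is the highest root if $e=1$ and the highest \emph{short} root if $e>1$. Indeed, the walls are those of the root system $\{[L_b:K]\,b\mid b\in\Phi\}$, whose highest root is $e\theta$.

Put $b_0=-\theta$, and let $s_0,\dots,s_r$ be the simple reflections. Given a uniformizer $u_0$ of $L$ and units $u_i$ of $L_{b_i}$ for $i\geq1$, set
\begin{equation}\label{eq:xy}
x_i=x_{b_i}(u_i),\qquad y_i=x_{-b_i}(u_i^{-1}),\qquad n_i=x_iy_ix_i=y_ix_iy_i\qquad(0\leq i\leq r).
\end{equation}
Then $n_i$ represents $s_i$, and $n_i^2=b_i^\vee(-1)$.

\subsection{A lemma on Coxeter relations}
In this lemma, points may be taken over an algebraic closure of $K$.

\begin{lemma}\label{lem:braid}
Let $b,b'\in\Phi$ be linearly independent with $(b,b')\leq0$, and let $k$ be the order of $s_bs_{b'}$. Let $x\in U_b$, $y\in U_{-b}$, $x'\in U_{b'}$, $y'\in U_{-b'}$. Suppose that $n=xyx=yxy$ and $n'=x'y'x'=y'x'y'$ normalize $S$ and induce $s_b$ and $s_{b'}$. If $x$ commutes with $y'$ and $x'$ commutes with $y$, then
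\[
nn'n\cdots=n'nn'\cdots\qquad(k\text{ factors on each side}).
\]
\end{lemma}

\begin{proof}
Let $C$ be the set of roots in the cone $\BR_{\geq0}b+\BR_{\geq0}b'$. Write
\[
x'x=\prod_{c\in C}z_c,\qquad xx'=\prod_{c\in C}z'_c\qquad(z_c,z'_c\in U_c),
\]
with the first product in angular order from $b$ to $b'$, and the second in the opposite order. By the commutator relations, $z_b=z'_b=x$ and $z_{b'}=z'_{b'}=x'$. Since $nx^{-1}=xy$ and $y$ commutes with $x'$, we have
\[
n(x^{-1}x'x)n^{-1}=xx'x^{-1},\qquad\text{that is,}\qquad\prod_{c\neq b}nz_cn^{-1}=\prod_{c\neq b}z'_c .
\]
Here $nz_cn^{-1}\in U_{s_bc}$. The reflection $s_b$ preserves the half-plane $\BR b+\BR_{>0}b'$ and reverses its angular order. So both sides are products over roots of this half-plane, taken in the same order, and we may compare factors. This gives the first of the following rules, and the second follows by symmetry:
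\begin{equation}\label{eq:rules}
nz_cn^{-1}=z'_{s_bc}\quad\text{if }c,s_bc\in C,\qquad\quad n'z'_cn'^{-1}=z_{s_{b'}c}\quad\text{if }c,s_{b'}c\in C.
\end{equation}

The angle between $b$ and $b'$ is $\pi-\pi/k$, with $k\in\{2,3,4,6\}$. Hence the first $k$ terms of the sequence $b',\ s_bb',\ s_{b'}s_bb',\dots$ lie in $C$, and the $k$-th term is $b'$ for even $k$ and $b$ for $k=3$. Let $w=\cdots nn'n$, with $k-1$ factors. Applying the two rules alternately, we see that $w$ conjugates $x'=z_{b'}$ to $x'$ for even $k$, and to $x$ for $k=3$.

The hypotheses are unchanged if we negate $b,b'$ and exchange $x,x'$ with $y,y'$. So $w$ also conjugates $y'$ to $y'$, respectively to $y$. Therefore $wn'=n'w$, respectively $wn'=nw$. This is the required relation.
\end{proof}

\subsection{On the existence of Tits families}\label{sec:exist}

\begin{lemma}\label{lem:trace}
In \eqref{eq:xy}, suppose that $u_1,\dots,u_r\in\fkO_K^\times$. Then \eqref{eq:star} holds if and only if $u_0^e\in K$.
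\end{lemma}

\begin{proof}
For distinct $i,j\geq1$, no positive combination of $b_i$ and $-b_j$ is a root, so $x_i$ commutes with $y_j$. The remaining pairs lie in $U_\theta\times U_{b_j}$ and in $U_{-\theta}\times U_{-b_j}$, with $j\geq1$. If $e=1$, they commute because $\theta$ is the highest root.

Let $e>1$, and scale the short roots to length $1$. Suppose that $\gamma=k\theta+lb_j$ is a root, with $k,l\geq1$. As $\theta$ is dominant,
\[
k^2+l^2|b_j|^2\leq|\gamma|^2\leq e\leq3 .
\]
So $k=l=1$, the root $b_j$ is short, and $\gamma$ is long. This does happen for some $j$, because $\theta$ is not the highest root.

For such $j$ we have $\langle\iota\tilde\theta,\tilde\gamma^\vee\rangle=\langle\theta,\gamma^\vee\rangle=1$. Thus $\tilde\gamma-\iota\tilde\theta$ is an absolute root, and it is the only one above $b_j$ whose sum with $\iota\tilde\theta$ is a root. The structure constant of this pair is $\pm1$, and by Galois equivariance it is independent of $\iota$. The same holds for the negatives of these roots. Since $U_{\pm\gamma}$ commutes with $U_{\pm\theta}$ and $U_{\pm b_j}$, Chevalley's commutator formula gives, for $\delta=\pm1$,
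\begin{equation}\label{eq:comm}
[x_{\delta\theta}(u),x_{\delta b_j}(v)]=x_{\delta\gamma}\bigl(\pm v\Tr(u)\bigr)\qquad(u\in L,\ v\in K).
\end{equation}
So \eqref{eq:star} holds if and only if $\Tr(u_0)=\Tr(u_0^{-1})=0$. This says that the coefficients of $X^{e-1}$ and of $X$ vanish in the minimal polynomial of $u_0$. That polynomial has degree $e\in\{2,3\}$, so the condition is $u_0^e\in K$.
\end{proof}

\begin{corollary}\label{cor:exist}
If $H$ is pure and $\Phi$ is reduced, then $H$ has a Tits family.
\end{corollary}

\begin{proof}
Take $u_0=\varpi$ with $\varpi^e\in K$, and $u_1=\dots=u_r=1$. Then \eqref{eq:star} holds by Lemma \ref{lem:trace}. If $i\ne j$ and $s_is_j$ has finite order, then $b_i,b_j$ are linearly independent, $(b_i,b_j)\leq0$, and $s_{b_i}s_{b_j}$ has the same order. So Lemma \ref{lem:braid} gives the Coxeter relations.
\end{proof}

\subsection{The case of odd unitary groups}\label{sec:odd}
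Let $e=2$, let $u\mapsto\bar u$ be the conjugation of $L/K$, and let $\varpi$ be a uniformizer of $L$. Realize $H=\SU_{2r+1}$ on the hermitian space with basis $v_{-r},\dots,v_r$ and $\langle v_i,v_{-j}\rangle=\delta_{ij}$. The normalizer of the diagonal torus consists of monomial matrices. So $\bW_\af$ is the group of signed permutations of the coordinates $\epsilon_1,\dots,\epsilon_r$, extended by the translations $(\frac12\BZ)^r$. We take the alcove $\frac14>\epsilon_1>\dots>\epsilon_r>0$.

Define elements of $H(K)$ as follows, fixing the basis vectors not shown:
\begin{align}
n_i&\colon\ v_{\pm(i+1)}\mapsto v_{\pm i},\quad v_{\pm i}\mapsto-v_{\pm(i+1)}&&(1\leq i<r),\label{eq:ni}\\
\rho_j(u)&\colon\ v_j\mapsto uv_{-j},\quad v_{-j}\mapsto\bar u^{-1}v_j,\quad v_0\mapsto-(\bar u/u)v_0&&(1\leq j\leq r,\ u\in L^\times).\notag
\end{align}
Put $n_0=\rho_1(\varpi)$ and $n_r=\rho_r(1)$. Then $n_0,\dots,n_r$ represent the simple reflections $s_0,\dots,s_r$.

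\begin{proposition}\label{prop:odd}
\begin{enumerate}
\item The elements $n_0,\dots,n_r$ satisfy the Coxeter relations.
\item If $\varpi^2\in K$, they form a Tits family.
\item If $s_0$ has a representative $m$ in $\U_{2r+1}(K)$ or in $H_\ad(K)$ with $m^4=1$, then $L/K$ is pure.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) There is no relation if $r=1$. The elements $n_1,\dots,n_{r-1}$ are the usual lifts in $\SL_r$, and satisfy their Coxeter relations. Elements $\rho_j(u)$ with different indices commute, and conjugation by $n_i$ $(1\leq i<r)$ applies the transposition $(i\ \,i+1)$ to the index. This gives all the commutations required of $n_0$ and $n_r$. It also gives the two remaining relations, because for $j\in\{i,i+1\}$,
\[
(n_i\rho_j(u))^2=\rho_i(u)\rho_{i+1}(u)n_i^2=(\rho_j(u)n_i)^2 .
\]

(2) Here $\bar\varpi=-\varpi$. The groups $U_{\pm2\epsilon_j}(K)$ are parametrized by the line $K\varpi$ of trace zero elements, so the affine roots with these gradients are $\pm2\epsilon_j+\frac12+\BZ$. The gradients of the simple affine roots are therefore $-2\epsilon_1$, the $\epsilon_i-\epsilon_{i+1}$, and $\epsilon_r$. The matrices give $n_0^2=(2\epsilon_1)^\vee(-1)$, $n_i^2=(\epsilon_i-\epsilon_{i+1})^\vee(-1)$ and $n_r^2=1=\epsilon_r^\vee(-1)$.

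(3) Modulo scalars, $m=t\rho_1(\varpi)$, where $t$ is a diagonal unitary matrix with unit entries that fixes $v_0$. For this matrix, $mv_1=uv_{-1}$ with $u$ a uniformizer. Then $m^2$ acts on $v_1$ by $u/\bar u$ and on $v_0$ by $(\bar\varpi/\varpi)^2$. The ratio of these is $z/\bar z$, where $z=u\varpi/\bar\varpi$ is a uniformizer. If $m^4$ is scalar, then $z^2=\bar z^2$, so $z^2\in K$.
\end{proof}

\subsection{The case of even unitary groups}
Realize $\U_{2r}$ on the \emph{skew}-hermitian space with basis $v_{\pm1},\dots,v_{\pm r}$, where $\langle v_i,v_{-i}\rangle=1=-\langle v_{-i},v_i\rangle$ for $i>0$ and all other pairings vanish. For this form the elementary matrices, with suitable signs, are a Galois-equivariant Chevalley system. So \S\ref{sec:reps} applies, with $b_i=\epsilon_i-\epsilon_{i+1}$ for $1\le i<r$, $b_r=2\epsilon_r$ and $\theta=\epsilon_1+\epsilon_2$.

A representative $m_i$ of $s_i$ in $\U_{2r}(K)$ differs from $n_i$ by a diagonal matrix with unit entries. In particular it is monomial, and for a uniformizer $\varpi$ of $L$,
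\begin{equation}\label{eq:m01}
m_1v_1\in\fkO_L^\times v_2,\qquad m_0v_1\in\varpi\fkO_L^\times v_{-2}.
\end{equation}

\begin{proposition}\label{prop:even}
Let $r\geq3$. If representatives $m_0,m_1,m_2\in\U_{2r}(K)$ of $s_0,s_1,s_2$ satisfy the Coxeter relations, then $L/K$ is pure.
\end{proposition}

\begin{proof}
The matrices $m_0$ and $m_1$ move the same four coordinate lines, those of $v_{\pm1},v_{\pm2}$, and together permute them transitively. Let $V$ be the span of these lines. Since $m_0$ and $m_1$ commute, the diagonal matrices $m_0^2$ and $m_1^2$ are scalar on $V$.

The relations $m_im_2m_i=m_2m_im_2$ for $i=0,1$ show that $m_0$ and $m_1$ are both conjugate to $m_2$, and hence to each other, by monomial matrices. A monomial matrix conjugating $m_0$ to $m_1$ preserves $V$. So the two scalars agree, and $m_0^2v_1=m_1^2v_1$.

It follows that the isometry $m_0m_1^{-1}$ exchanges $m_0v_1$ and $m_1v_1$. Therefore
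\[
u:=\langle m_0v_1,m_1v_1\rangle=\langle m_1v_1,m_0v_1\rangle=-\bar u .
\]
Thus $u^2\in K$, and $u$ is a uniformizer by \eqref{eq:m01}.
\end{proof}

\begin{remark}\label{rem:even}
The failure of assertion (c) can be checked by hand. Let $\bar\varpi=-\varpi$. Define $n_1,\dots,n_{r-1}$ by \eqref{eq:ni}, and $n_r$ by $v_{-r}\mapsto v_r\mapsto-v_{-r}$. These are the usual Tits lifts in $\mathrm{Sp}_{2r}(K)\subset\SU_{2r}(K)$. The involution $\omega$ given by $v_1\mapsto\varpi v_{-1}$, $v_{-1}\mapsto\varpi^{-1}v_1$ is an isometry, and $n_0=\omega n_1\omega$ represents $s_0$. As $\omega$ commutes with $n_2,\dots,n_r$, the only new relation is $n_0n_1=n_1n_0$. Both sides send $v_i\mapsto-\varpi v_{-i}$ and $v_{-i}\mapsto-\varpi^{-1}v_i$ for $i=1,2$.

The proof of \cite[Proposition 4.7]{Gan24} represents $s_r$ by the permutation matrix of a transposition, which has determinant $-1$. A representative of an element of $\bW_\af$ has determinant $d/\bar d$ with $d\in\fkO_L^\times$. When $\bar\varpi=-\varpi$, the number $-1$ is not of this form, since otherwise $d\varpi\in K$.
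\end{remark}

\subsection{On the necessity of purity}

\begin{proposition}\label{prop:nec}
Let $\Phi$ be reduced. Suppose that $H$ has a Tits group, or that $H_\ad$ has one and $H$ is not of type ${}^2D_n$, $n\geq3$. Then $H$ is pure.
\end{proposition}

\begin{proof}
We may assume $e>1$. We work in the group that has the Tits group $\CT$, and put $\Lambda=\CT\cap T(K)$. Then $\Lambda\cap T(K)_1=\bS_2$. Also $\Lambda$ is stable under the Weyl group, so
\begin{equation}\label{eq:Lambda}
h_d(\tilde d(t))=t\,s_d(t)^{-1}\in\Lambda\qquad\text{for }t\in\Lambda,\ d\in\Phi .
\end{equation}
Let $b$ and $c$ be adjacent simple roots, with $b$ short and $c$ long. We claim that $h_b$ is injective, and that $h_b(\varpi)\in\Lambda$ for some uniformizer $\varpi$ of $L$.

Grant the claim. We have $\tilde c(h_b(u))=\Nm(u)^{-1}$ and $\tilde b(h_c(v))=v^{-1}$. Applying \eqref{eq:Lambda} with $d=c$, and then with $d=b$, gives $h_b(\Nm\varpi)\in\Lambda$. Since $\varpi^e/\Nm\varpi$ is a unit, its image under $h_b$ lies in $\bS_2$ and so has square $1$. Hence $\varpi^e=\pm\Nm\varpi\in K$.

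We prove the claim first in $H_\ad$. Here $\Phi$ has type $C_r$ $(r\geq3)$, $F_4$ or $G_2$, so there is a short root $b'$ with $\langle b,b'^\vee\rangle=\langle b',b^\vee\rangle=1$. As $\CT$ maps onto $\bW_\af$, there is an element $t\in\Lambda\cap h_{b'}(u)T(K)_1$ with $u$ a uniformizer. Then $\varpi=\tilde b(t)$ is a uniformizer, and $h_b(\varpi)\in\Lambda$ by \eqref{eq:Lambda}. If $h_b(v)=1$, then applying $\tilde b$ gives $v=\pm1$, and applying $b'$ gives $v=1$.

In the simply connected group $H$, the maps $h_{b_i}$ identify $T(K)$ with $\prod_{i\geq1}L_{b_i}^\times$, so $h_b$ is injective. The group $\CT$ contains representatives $m,m'$ of the reflections in the walls $b=0$ and $b=1/e$ with $m^2=m'^2=b^\vee(-1)$: take $m(s_b)$ and a conjugate of $m(s_0)$. Then $t=mm'^{-1}\in\Lambda$ satisfies $s_b(t)=m'^{-1}m=t^{-1}$, so $t^2=h_b(\tilde b(t))$. Hence the coordinates of $t$ at the $b_i\neq b$ are $\pm1$. By \eqref{eq:nb}, its coordinate at $b$ is a uniformizer $\varpi$. Thus $h_b(\varpi)\in t\bS_2\subset\Lambda$.
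\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use Lemma \ref{lem:family} and the reduction to factors that follows it. Existence in (1) is given by Corollary \ref{cor:exist} and Proposition \ref{prop:odd}(2), and the converse by Propositions \ref{prop:nec} and \ref{prop:odd}(3). Part (2) is Proposition \ref{prop:odd}(1) and (3). Part (3) follows from Corollary \ref{cor:exist} and Proposition \ref{prop:even}.
\end{proof}

\begin{remark}
The obstruction to assertion (a) comes from the index $j$ for which $\theta+b_j$ is a root. For this index, $-\theta$ and $b_j$ are not a base of the roots in their span, so \cite[Proposition 6.1.8]{BT1} does not apply. The list in \cite[\S4.3]{Gan24} records this for even unitary groups, but not in types ${}^2D_n$, ${}^2E_6$, ${}^3D_4$ and ${}^6D_4$.
\end{remark}

\begin{remark}\label{rem:adjoint}
The exception in Theorem \ref{thm:main}(1) is needed, because an adjoint group of type ${}^2D_n$ always has a Tits family. Let $\alpha,\alpha'$ be the absolute roots above $-\theta$. In the adjoint group, $\lambda=\frac12(\alpha^\vee+\alpha'^\vee)$ and $\frac12(\alpha^\vee-\alpha'^\vee)$ are cocharacters. Let $q$ be a square root of a uniformizer of $K$ in an algebraic closure. Keep $u_1=\dots=u_r=1$, and put
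\[
x_0=x_\alpha(q)x_{\alpha'}(-q),\qquad y_0=x_{-\alpha}(q^{-1})x_{-\alpha'}(-q^{-1}).
\]
The trace in \eqref{eq:comm} is replaced by $q^{\pm1}-q^{\pm1}=0$, so Lemma \ref{lem:braid} gives the Coxeter relations for $n_0=x_0y_0x_0=\lambda(q^2)\,\alpha'^\vee(-1)\,n_{-\theta}(1)$. This element is $K$-rational, since $\alpha^\vee(-1)=\alpha'^\vee(-1)$. Its square is $\theta^\vee(-1)$. It acts on the apartment as $s_0$, and so represents $s_0$, because the group is adjoint.
\end{remark}

\section{Tits groups over $F$}

We now prove Proposition \ref{prop:descent}. All factors of $G$ are assumed to be pure.

\subsection{A $\sigma$-stable Tits family}
We look for a Tits family with $\sigma(n_a)=n_{\sigma a}$. We may assume that $G=\Res_{E/F}G'$, with $G'$ simply connected and absolutely almost simple. Then $G(\bF)$ is a product of $f$ copies of $G'(\breve E)$, which $\sigma$ permutes cyclically, and $\sigma^f$ acts on each as the Frobenius of $E$. A $\sigma^f$-stable family in one copy can be transported to the others. So we may assume that $E=F$, and $K=\bF$.

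If $G_\bF=\SU_{2r+1}$, then $G$ is the quasi-split special unitary group of a ramified quadratic extension $L_0/F$ \cite[\S4]{Ti79}. The trace zero line of $L_0/F$ spans that of $L/K$, so by purity it contains a uniformizer $\varpi$. With this choice, the matrices of \S\ref{sec:odd} are $F$-rational.

Now let $\Phi$ be reduced. Let $Y$ be the set of families $(x_i,y_i)_{0\le i\le r}$ of the form \eqref{eq:xy} that satisfy \eqref{eq:star}. By Lemma \ref{lem:braid}, each of them yields a Tits family. A computation in $\SL_2$ shows that a pair in $U_{b_i}(K)\times U_{-b_i}(K)$ has the form \eqref{eq:xy} exactly when $x_iy_ix_i$ represents $s_i$. Hence $\sigma$ acts on $Y$, permuting the indices as it permutes $\bD$. We need a fixed point.

Let $T_\ad$ and $S_\ad$ be the images of $T$ and $S$ in $G_\ad$. Let $R$ be the torus $T_\ad\times S_\ad^{\bD}$, with the $F$-structure in which $\sigma$ also permutes the copies of $S_\ad$. Let $(t,(t_i))\in R(\bF)_1$ act on families of the form \eqref{eq:xy} by conjugating the $i$-th pair by $tt_i$. This action is compatible with $\sigma$. The component $t$ preserves \eqref{eq:star} and can multiply $u_1,\dots,u_r$ by arbitrary units. The component $t_i$ multiplies $u_i$ alone, by an arbitrary element of $\fkO_K^\times$.

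By Lemma \ref{lem:trace}, $Y$ is a single orbit, provided that a uniformizer $\varpi$ with $\varpi^e\in K$ is unique up to $\fkO_K^\times$. This is clear for $e\leq2$. For $e=3$, separability forces $\operatorname{char}K\neq3$. Another such uniformizer $u$ has trace zero, so $u=\mu\varpi+\nu\varpi^2$ with $\mu\in\fkO_K^\times$ and $\nu\in K$. Then $u^3\in K+3\mu\nu\varpi^3u$, whence $\nu=0$.

Take $\xi\in Y$, and write $\sigma\xi=h\xi$ with $h\in R(\bF)_1$. Lang's theorem for the connected N\'eron model of $R$ says that $g\mapsto\sigma(g)^{-1}g$ is surjective on $R(\bF)_1$ \cite[\S7.6]{Kot97}. If $h=\sigma(g)^{-1}g$, then $g\xi$ is fixed by $\sigma$.

\subsection{Passing to fixed points}
This step follows \cite[\S6]{GH23}. Let $\breve\CT_\af$ be generated by a $\sigma$-stable Tits family. Its section $m$ commutes with $\sigma$. So the subgroup $\breve\CT_\af^\sigma$ of $N_G(A)(F)$ maps onto $W_\af$, with kernel $\bS_2^\sigma$. By \S\ref{sec:WF}, $m$ is multiplicative along reduced expressions in $W_\af$.

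It remains to compute $m(w_X)^2$. Let $w_X=s_{a_1}\cdots s_{a_k}$ be a reduced expression in $\bW_\af$. Its reverse is also one, so
\[
m(w_X)^2=n_{a_1}\cdots n_{a_k}n_{a_k}\cdots n_{a_1}=\lambda(-1),\qquad\lambda=\sum_{j=1}^ks_{a_1}\cdots s_{a_{j-1}}(b_{a_j}^\vee).
\]
Here $\lambda$ is the sum of the positive coroots of the reduced root system with base $\{b_a\mid a\in X\}$. It is fixed by $\sigma$, so it is a cocharacter of $A$. Moreover $w_X\lambda=-\lambda$, and $\langle b_a,\lambda\rangle=2$ for $a\in X$. These properties characterize the coroot of $b_a|_A$. This proves Proposition \ref{prop:descent}.\qed

\end{document}
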